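\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\vartheta}
\newcommand{\om}{\omega}
\renewcommand{\phi}{\varphi}
\newcommand{\dist}{\operatorname{dist}}

\title{Strange nonchaotic attractors and spectral peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A standard test for a strange nonchaotic attractor is the
Romeiras--Ott law: the number of spectral peaks higher than $\sigma$
should grow like $\sigma^{-\alpha}$ with $1<\alpha<2$. We compute
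$\alpha$ for pinched skew products with concave fiber maps. It is
determined by the dimensions of the base and of the pinching set, and
in the classical model it equals $1$, so the law fails. Then we show
that the law also fails in monotone families of circle diffeomorphisms
forced by a Diophantine circle rotation, for almost every parameter
with a nonuniformly hyperbolic attractor--repeller pair.
\end{abstract}
\maketitle

\section{Introduction}

We want to find out what a strange nonchaotic attractor (\emph{SNA})
looks like to somebody who sees only the Fourier spectrum of a
trajectory. We consider skew products
\begin{equation}\label{skew}
F(\te,x)=(\te+\om,f_\te(x))
\end{equation}
over a minimal rotation of the torus $\T^d=\R^d/\Z^d$, with an
interval or a circle as the fiber. The attractor is the graph of a
measurable function $\phi$ on the base, and it is \emph{strange} if
$\phi$ does not agree almost everywhere with a continuous function.
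The spectrum of a typical trajectory consists of peaks at the
frequencies $k\cdot\om$, $k\in\Z^d$. Let $N(\sigma)$ be the number of
peaks higher than $\sigma$.

For an analytic graph $N(\sigma)$ grows at most like a power of
$\log(1/\sigma)$. In 1987 Romeiras and Ott~\cite{RO} and Romeiras,
Bondeson, Ott, Antonsen and Grebogi~\cite{RBOAG} proposed that for an
SNA one has instead
\begin{equation}\label{law}
N(\sigma)\sim\sigma^{-\alpha},\qquad 1<\alpha<2.
\end{equation}
They considered flows forced with two frequencies, which corresponds
to $d=1$. Since then~\eqref{law} has become a standard signature of
SNA's (see the survey~\cite{PNR}). Such power laws have been used for
forced circle maps~\cite{DGO}, in laboratory experiments~\cite{Ditto},
and for the light curves of variable stars~\cite{Stars}.

The rigorous theory went in other directions. Existence of SNA's is
known for the pinched skew products of Grebogi, Ott, Pelikan and
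Yorke~\cite{GOPY} (see Keller~\cite{Keller}), for projective actions
of matrix cocycles~\cite{Herman,HP}, and for nonlinear circle
maps~\cite{Jager}. Gr\"oger and J\"ager~\cite{GJ} found the dimensions
of pinched attractors for Diophantine rotations and large parameters,
and the regularity of such attractors was estimated numerically
in~\cite{AMR}. However, we do not know of any SNA for which $\alpha$
has been determined. The bounds that come for free are $\alpha\le2$,
by Parseval's identity, and $\alpha\ge1$, because an absolutely
convergent Fourier series has a continuous sum.

We show that~\eqref{law} is false in the two basic classes of
examples, and we also find systems for which it is true. There are
three results.

First, for pinched skew products with concave fiber maps, pinched over
a set of dimension $s\ge d-1$ (in the sense of
Definition~\ref{pinching}), the exponent is
\begin{equation}\label{formula}
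\alpha=\frac{2d}{2d-s}.
\end{equation}
This holds for all parameters for which the attractor is nontrivial.
If the fiber map has a nonzero second derivative at $0$, it holds for
every minimal rotation; otherwise we assume that the rotation is
Diophantine. In the classical model $d=1$ and $s=0$, so $\alpha=1$.

Second, while we define $\alpha$ by an upper limit, for almost every
rotation these systems obey a true power law,
$N(\sigma)=\sigma^{-\alpha+o(1)}$. Every exponent in $[1,2)$ occurs.

Third, we consider families of forced circle diffeomorphisms that
depend monotonically on a parameter. They include the invertible
circle maps of~\cite{DGO} and the first order equations of a strongly
damped pendulum, studied in~\cite{RBOAG}. For $d=1$, a Diophantine
rotation, and almost every parameter for which there is a hyperbolic
attractor--repeller pair (Definition~\ref{pair}), we prove that
$N(\sigma)\le C\sigma^{-1}\log^A(1/\sigma)$. We need neither
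analyticity nor strong forcing.

These statements concern the limit $\sigma\to0$. They do not exclude
larger slopes in a fit over a finite range of $\sigma$. They also do
not cover noninvertible fiber maps or fibers of higher dimension, as
in the second order pendulum equation of~\cite{RO}.

In Section~\ref{sec-peaks} we reduce the upper bounds to comparing
$\phi$ with its translates in $L^1$. A translate of $\phi$ is the
attractor of a system with slightly different forcing, so we need to
know how an attractor depends on the forcing. For concave maps we
answer this in Section~\ref{sec-conc}. Alsed\`a and
Misiurewicz~\cite{AM} showed that concavity decreases the relative
distance between points of a fiber whatever the base is, and our
estimate is an integrated form of this contraction. In
Section~\ref{sec-pinch} we prove~\eqref{formula}, and in
Section~\ref{sec-power} the power law. Section~\ref{sec-circle} deals
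with circle maps. There the contraction is replaced by averaging over
the parameter, in the spirit of Wegner's estimate~\cite{Wegner}.

\section{Counting peaks}\label{sec-peaks}

We denote the Lebesgue measure on $\T^d$ by $m$. The letters $A,C,c$
stand for positive constants that may change from line to line. The
rotation by $\om$ is always minimal.

Suppose that the trajectory of $(\te,x)$ approaches the graph of
$\phi$, and that we record along it the values of a continuous
function $H$. Set $u(\te)=H(\te,\phi(\te))$. Approximating $u$ by
trigonometric polynomials and using the Ergodic Theorem, we see that
for almost every $\te$ the averages
\[
\frac1n\sum_{j=0}^{n-1}H(F^j(\te,x))\,e^{-2\pi ij\xi}
\]
converge to $\hat u(k)e^{2\pi ik\cdot\te}$ if $\xi=k\cdot\om$ modulo
$1$, and to $0$ for all other $\xi$. Thus, the heights of the peaks
are the moduli of the Fourier coefficients of $u$.

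\begin{definition}
For a bounded measurable function $u$ on $\T^d$ we set
\[
N_u(\sigma)=\#\{k\in\Z^d:|\hat u(k)|>\sigma\},\qquad
\alpha(u)=\limsup_{\sigma\to0}\frac{\log^+N_u(\sigma)}{\log(1/\sigma)}.
\]
We call $\alpha(u)$ the \emph{spectral exponent} of $u$.
\end{definition}

Note that $\hat u\in\ell^p$ for every $p>\alpha(u)$. The upper bounds
will come from the argument used in Bernstein's theorem on absolutely
convergent Fourier series.

\begin{lemma}\label{upper}
Let $u$ be bounded, and assume that for some $\beta\in(0,1]$ and all
small $h$,
\[
\|u(\cdot+h)-u\|_1\le C|h|^\beta\log^A(1/|h|).
\]
Then, with the same $A$, for large $R$ and small $\sigma$ we have
\[
\sum_{|k|\ge R}|\hat u(k)|^2\le CR^{-\beta}\log^AR,\qquad
N_u(\sigma)\le C\bigl(\sigma^{-2}\log^A(1/\sigma)\bigr)^{d/(d+\beta)}.
\]
\end{lemma}

\begin{proof}
Since $u$ is bounded, the assumed estimate holds also for
$\|u(\cdot+h)-u\|_2^2$. Take $h=e_j/(4R)$, where $e_j$ is a coordinate
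vector. If $R\le|k_j|<2R$ then $|e^{2\pi ik\cdot h}-1|^2\ge2$. By
Parseval's identity, the sum of $|\hat u(k)|^2$ over those $k$ is at
most $CR^{-\beta}\log^AR$. Summing over $j$ and over the dyadic
multiples of $R$, we get the first inequality. It implies
\[
N_u(\sigma)\le CR^d+C\sigma^{-2}R^{-\beta}\log^AR,
\]
and we choose $R$ with $R^{d+\beta}=\sigma^{-2}\log^A(1/\sigma)$.
\end{proof}

The lower bounds refine the argument of~\cite{GOPY}, that a continuous
function with a dense set of zeros vanishes.

\begin{lemma}\label{lower}
Let $\mu$ be a probability measure on a closed set $Z\subset\T^d$. Let
$u\ge0$ be a bounded upper semicontinuous function with $\int u>0$,
which vanishes on $Z+n\om$ for every $n\ge1$. Then
$\sum_k|\hat u(k)\hat\mu(k)|=\infty$.
\end{lemma}

\begin{proof}
Set $\Phi(\te)=\int u(\te+z)\,d\mu(z)$. By Fatou's Lemma, $\Phi$ is
upper semicontinuous. Moreover, $\Phi(n\om)=0$ for $n\ge1$, and
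$|\hat\Phi(k)|=|\hat u(k)\hat\mu(k)|$. If the series converges, then
$\Phi$ agrees almost everywhere with a continuous function $\Psi$. By
semicontinuity, $0\le\Psi\le\Phi$ everywhere. Hence $\Psi$ vanishes on
a dense set, so it is identically $0$. This contradicts
$\int\Psi=\int u>0$.
\end{proof}

Recall that $\om$ is \emph{Diophantine} if
$\dist(k\cdot\om,\Z)\ge c|k|^{-\tau}$ for some $\tau$ and all $k\ne0$.
In this case there is $\zeta>0$ such that
\begin{equation}\label{equi}
\Bigl|\frac1n\sum_{j=0}^{n-1}w(\te+j\om)-\int w\Bigr|
\le Cn^{-\zeta}\bigl(\sup|w|+\operatorname{Lip}w\bigr)
\end{equation}
for all $\te$, all $n$, and all Lipschitz functions $w$. Indeed, let
the norm on the right-hand side be $1$. Replacing $w$ by its Fej\'er
mean of order $R$ changes it by at most $CR^{-1/2}$. For this mean,
summing geometric series bounds the left-hand side by $CR^{d+\tau}/n$.
It remains to take for $R$ a small power of $n$.

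\section{Concavity}\label{sec-conc}

In this section and the next two, $f:[0,\infty)\to[0,\infty)$ is a
bounded function of class $C^2$, with $f(0)=0$, $f'(0)=1$, and
$f'>0$, $f''<0$ on $(0,\infty)$. We set
\[
\ell(x)=\log\frac{x}{f(x)},\qquad \ell(0)=0.
\]
This function is continuous. By strict concavity,
\begin{equation}\label{ellprime}
\ell'(x)=\frac{f(x)-xf'(x)}{xf(x)}>0\quad\text{for }x>0,\qquad
\lim_{x\to0}\ell'(x)=-\frac{f''(0)}2.
\end{equation}
Since $\log x$ is the sum of the increasing functions $\log f(x)$ and
$\ell(x)$, for $x,y>0$ we have
\begin{equation}\label{loss}
\Bigl|\log\frac{f(x)}{f(y)}\Bigr|
=\Bigl|\log\frac xy\Bigr|-|\ell(x)-\ell(y)|.
\end{equation}
Thus, $\ell$ measures exactly how much relative distance is lost in
one step. For two invariant graphs this loss has to be compensated, on
average, by the difference in the forcing.

\begin{theorem}\label{L1}
Let $T$ be a measure preserving transformation of a probability space.
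Let $g_1,g_2,\phi_1,\phi_2$ be measurable functions, positive and
finite almost everywhere, such that $\phi_i\circ T=g_i\,f(\phi_i)$ for
$i=1,2$. Then
\[
\int|\ell(\phi_1)-\ell(\phi_2)|\le\int|\log g_1-\log g_2|.
\]
\end{theorem}

\begin{proof}
Set
\begin{equation}\label{vDb}
v=|\log(\phi_1/\phi_2)|,\quad D=|\ell(\phi_1)-\ell(\phi_2)|,\quad
b=|\log(g_1/g_2)|.
\end{equation}
By~\eqref{loss},
\begin{equation}\label{step}
v\circ T\le v-D+b.
\end{equation}
We do not know whether $v$ is integrable, so we truncate it. For
$M>0$,
\[
\min(v\circ T,M)\le\min(v-D,M)+b
\le\min(v,M)-D\,\mathbf 1_{\{v\le M\}}+b.
\]
Integrating, we get $\int_{\{v\le M\}}D\le\int b$. Now let
$M\to\infty$.
\end{proof}

This estimate is of the same kind as the $L^1$ contraction for order
preserving maps that conserve the integral~\cite{CT}. Observe that it
contains no constant depending on $T$.

\section{Pinched attractors}\label{sec-pinch}

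Now we consider the skew product
\begin{equation}\label{pinched}
F(\te,x)=(\te+\om,\ g(\te)f(x)).
\end{equation}

\begin{definition}\label{pinching}
Let $d-1\le s<d$. A Lipschitz function $g:\T^d\to[0,\infty)$ will be
called a \emph{pinching function of dimension $s$} if its zero set $Z$
carries a probability measure $\mu$ such that for every $\eps>0$,
\begin{equation}\label{dim}
m\{g<r\}\le C_\eps r^{d-s-\eps}\quad(0<r<1),\qquad
|\hat\mu(k)|\le C_\eps|k|^{-s/2+\eps}\quad(k\ne0).
\end{equation}
\end{definition}

If $g$ is comparable to the distance from $Z$, the first condition
says that the upper box dimension of $Z$ is at most $s$. The second
one implies that its Fourier dimension is at least $s$. For $d=1$ and
$s=0$ the second condition says only that $Z$ is nonempty.

In this section and the next one we assume that $g$ is such a function
and that
\[
\lambda=\int\log g>0.
\]
The integral is finite by~\eqref{dim}. Set $a=\max g\cdot\sup f$.

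Let us recall Keller's construction of the attractor~\cite{Keller}.
Set $\phi_0=a$ and $\phi_{n+1}(\te+\om)=g(\te)f(\phi_n(\te))$. These
continuous functions decrease to an upper semicontinuous function
$\phi$, which satisfies $\phi(\te+\om)=g(\te)f(\phi(\te))$ for every
$\te$. In particular, $\phi$ vanishes on $Z+n\om$ for $n\ge1$. By
induction, $\log\phi_n$ is integrable, and
\[
0\ge\int\log\phi_{n+1}-\int\log\phi_n=\lambda-\int\ell(\phi_n).
\]
Therefore
\begin{equation}\label{mass}
\int\ell(\phi)\ge\lambda>0,
\end{equation}
and by ergodicity $\phi$ is positive almost everywhere. For almost
every $\te$ and every $x>0$, the losses in~\eqref{loss} along the
trajectories of $(\te,x)$ and $(\te,\phi(\te))$ have a finite sum.
Hence the distance between these trajectories goes to $0$, and the
graph of $\phi$ is the attractor.

In the next three lemmas, $\beta\in(0,1]$ is any number such that
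\begin{equation}\label{beta}
m\{g<r\}\le Cr^\beta\quad\text{for all }r>0.
\end{equation}
Every positive $\beta<d-s$ will do. If $f''(0)=0$, then $\ell$ is flat
at $0$, and we have to know that $\phi$ does not stay small for long.
This is the purpose of the first two lemmas. We write
$S_n(\te)=\sum_{j=0}^{n-1}\log g(\te+j\om)$.

\begin{lemma}\label{sums}
Let $\om$ be Diophantine. There is $\gamma>0$ with the following
property. For every $\eta>0$, every sufficiently large $n$ and every
$\te$, if $\log g(\te+j\om)\ge-n^\gamma$ for $0\le j<n$, then
$S_n(\te)\ge(\lambda-\eta)n$.
\end{lemma}

\begin{proof}
Choose $\gamma$ with $\gamma(1+2/\beta)<\zeta$, and set $M=n^\gamma$,
$r=M^{-2/\beta}$. For large $n$ we have $e^{-M}<r<1/2$. Let $\chi$ be
the continuous function equal to $-M$ on $[0,r]$, to the logarithm on
$[2r,\infty)$, and affine on $[r,2r]$. Then $\chi(y)\le\log y$ for
$y\ge e^{-M}$. By~\eqref{beta},
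\[
\int\chi\circ g\ge\lambda-M\,m\{g<2r\}\ge\lambda-C/M.
\]
The supremum and the Lipschitz constant of $|\chi\circ g|$ and
$\chi\circ g$, respectively, are at most $CM/r=o(n^\zeta)$. It remains
to apply~\eqref{equi} to $\chi\circ g$.
\end{proof}

Fix $x_*>0$ with $\ell(x_*)\le\lambda/4$, and set
\[
E_n=\{\te:\phi(\te-j\om)<x_*\text{ for }0\le j\le n\}.
\]
We have $\log\phi(\te+\om)=\log\phi(\te)+\log g(\te)-\ell(\phi(\te))$.
Hence, if $\phi(\te)\ge x_*$ and $\phi(\te+i\om)<x_*$ for $0<i<j$,
then
\begin{equation}\label{grow}
\log\phi(\te+j\om)\ge\log x_*-\ell(a)+S_j(\te)-j\,\ell(x_*).
\end{equation}

\begin{lemma}\label{return}
If $\om$ is Diophantine then $m(E_n)\le C\exp(-n^c)$.
\end{lemma}

\begin{proof}
By~\eqref{mass}, the set $\{\phi\ge x_*\}$ has positive measure. Thus,
for almost every $\te\in E_n$ there is a smallest $j>n$ with
$\phi(\te-j\om)\ge x_*$. Since $\phi(\te)<x_*$,
inequality~\eqref{grow} gives $S_j(\te-j\om)\le j\lambda/4+\ell(a)$.
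If $n$ is large, Lemma~\ref{sums} shows that $g<\exp(-j^\gamma)$ at
one of the points $\te-\om,\dots,\te-j\om$. By~\eqref{beta},
$m(E_n)\le C\sum_{j>n}j\exp(-\beta j^\gamma)$.
\end{proof}

\begin{lemma}\label{modulus}
For every $\om$ and small $h$,
\begin{equation}\label{modell}
\|\ell(\phi(\cdot+h))-\ell(\phi)\|_1\le C|h|^\beta\log(1/|h|).
\end{equation}
If $f''(0)<0$, or if $\om$ is Diophantine, then
\begin{equation}\label{modphi}
\|\phi(\cdot+h)-\phi\|_1\le C|h|^\beta\log^A(1/|h|).
\end{equation}
\end{lemma}

\begin{proof}
Translations commute with the rotation, so we can apply
Theorem~\ref{L1} to $g,\phi$ and to their translates by $h$. We use
the notation~\eqref{vDb}. With $\delta=|h|\operatorname{Lip}g$, we
have
\[
b(\te)\le\log\Bigl(1+\frac{\delta}{g(\te)}\Bigr)
+\log\Bigl(1+\frac{\delta}{g(\te+h)}\Bigr).
\]
Therefore
\[
\int D\le\int b\le
2\int_0^\infty m\{g<r\}\,\frac{\delta\,dr}{r(r+\delta)}
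\le C|h|^\beta\log(1/|h|),
\]
where in the last step we split the integral at $\delta$ and at $1$.
This is~\eqref{modell}. If $f''(0)<0$, then by~\eqref{ellprime}
$\ell'$ is bounded away from $0$ on $(0,a]$, and~\eqref{modphi}
follows.

Assume now that $\om$ is Diophantine. The function $\ell$ is
increasing, and $x\ell'(x)$ is bounded away from $0$ on $[x_*/e,a]$.
Hence $\min(v,1)\le CD$ wherever $\phi\ge x_*$. Together
with~\eqref{step}, this gives for almost every $\te\notin E_n$
\[
|\phi(\te+h)-\phi(\te)|\le a\min(v(\te),1)
\le C\sum_{j=0}^n(D+b)(\te-j\om).
\]
Thus, $\|\phi(\cdot+h)-\phi\|_1\le Cn\int b+a\,m(E_n)$. By
Lemma~\ref{return}, we get $m(E_n)\le|h|$ for $n$ of the order of a
power of $\log(1/|h|)$.
\end{proof}

\begin{theorem}\label{exponent}
Let $g$ be a pinching function of dimension $s$ with $\int\log g>0$.
Assume that $f''(0)<0$ or that $\om$ is Diophantine. Then the
attractor of~\eqref{pinched} has spectral exponent
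\[
\alpha(\phi)=\frac{2d}{2d-s}.
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{modulus} and~\ref{upper},
$\alpha(\phi)\le2d/(d+\beta)$ for every positive $\beta<d-s$. This
gives one inequality.

Suppose that $\alpha(\phi)<2d/(2d-s)$. If $s=0$ then
$\hat\phi\in\ell^1$, while $\hat\mu$ is bounded. If $s>0$ then
$\hat\phi\in\ell^p$ for some $p$ with $1<p<2d/(2d-s)$. The conjugate
exponent $q$ is larger than $2d/s$, so $\hat\mu\in\ell^q$
by~\eqref{dim}. In both cases $\hat\phi\hat\mu$ is summable, contrary
to Lemma~\ref{lower}.
\end{proof}

\section{The power law}\label{sec-power}

Theorem~\ref{exponent} gives many peaks only for some values of
$\sigma$. To get them for all values, we show that $\phi$ has a dip of
every small width. The dip around $Z+n\om$ has width about
$e^{-\lambda n}$, provided that the orbit of a point of $Z$ does not
come back too close to $Z$.

\begin{definition}
We say that $\om$ is \emph{nonresonant} if it is Diophantine and there
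is a set $Y\subset Z$ with $\mu(Y)>0$ such that
$g(z+j\om)\ge c|j|^{-A}$ for all $z\in Y$ and all integers $j\ne0$.
\end{definition}

For a given $g$, almost every $\om$ is nonresonant. Indeed,
by~\eqref{beta}, for fixed $z$ and $j\ne0$ the set of those $\om$ for
which $g(z+j\om)<|j|^{-2/\beta}$ has measure at most $Cj^{-2}$, and
the set of those for which $g(z+j\om)=0$ has measure zero. The claim
follows from the Borel--Cantelli Lemma and Fubini's Theorem.

\begin{theorem}\label{power}
Let $g$ be a pinching function of dimension $s$ with $\int\log g>0$,
and let $\om$ be nonresonant. Then
\[
\lim_{\sigma\to0}\frac{\log N_\phi(\sigma)}{\log(1/\sigma)}
=\frac{2d}{2d-s}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{exponent}, only the lower limit has to be estimated.
Fix a small $\eps>0$. Fix also a Schwartz function $K\ge0$ on $\R^d$
with integral $1$, whose Fourier transform is supported in the unit
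ball. For $\rho>0$ set
\begin{align*}
\Phi_\rho(\te)&=\iint\phi(\te+z+\rho y)K(y)\,dy\,d\mu(z)\\
&=\sum_k\hat\phi(k)\hat\mu(-k)\hat K(-\rho k)e^{2\pi ik\cdot\te}.
\end{align*}
Let $L=\log(1/\rho)$, $\rho'=\rho^{1+5\eps}$ and
$n=\lfloor(1+3\eps)L/\lambda\rfloor$. All asymptotic notation refers
to $\rho\to0$. We claim that
\begin{equation}\label{dip}
\Phi_{\rho'}(n\om)\le C\rho^\eps,\qquad
\Phi_\rho(n\om)\ge\rho^{o(1)}.
\end{equation}

Approximating $\log g$ from above by continuous functions and using
unique ergodicity, we get $\sup S_{n-1}\le(\lambda+o(1))n$. Since
$f(x)\le x$, for $z\in Z$ it follows that
\[
\phi(z+\rho'y+n\om)\le a\,g(z+\rho'y)\,\rho^{-1-4\eps}
\le C|y|\rho^\eps.
\]
This proves the first inequality in~\eqref{dip}.

To prove the second one, choose $\eta\in(0,\lambda/4)$ with
$(\lambda-2\eta)(1+3\eps)\ge\lambda(1+2\eps)$, and take $x_*$ with
$\ell(x_*)\le\eta$. By Lemma~\ref{return}, there is $J\ge n$, bounded
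by a power of $L$, with $m(E_J)\le\rho^{2d}$. Choose $z$ and $y$
independently, with distributions $\mu$ and $K(y)\,dy$, and set
$\te=z+\rho y$. By~\eqref{dim}, the square of the $L^2$ norm of the
density of $\te$ is at most
\[
\sum_{|k|\le1/\rho}|\hat\mu(k)|^2\le\rho^{-(d-s)-o(1)}.
\]
By the Cauchy--Schwarz inequality and~\eqref{dim}, the probabilities
of the events $\te\in E_J$ and $g(\te)<\rho^{1+\eps}$ go to $0$. On
the other hand, with a fixed positive probability we have $z\in Y$ and
$|y|\le C$. Thus, with probability bounded away from $0$,
\begin{equation}\label{goodpoint}
\te\notin E_J,\qquad g(\te)\ge\rho^{1+\eps},\qquad
g(\te+i\om)\ge L^{-C}\ \text{ for }0<|i|\le J.
\end{equation}

Take such a point $\te$, and consider a block of $p$ consecutive
integers $i$ in $[-J,J]$ that does not contain $0$. The sum of
$\log g(\te+i\om)$ over this block is at least $(\lambda-\eta)p-o(L)$.
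For $p\ge(C\log L)^{1/\gamma}$ this follows from Lemma~\ref{sums}, and
for smaller $p$ directly from~\eqref{goodpoint}.

Let $j$ be the last integer in $[-J,n]$ with $\phi(\te+j\om)\ge x_*$.
It exists because $\te\notin E_J$. If $0<j\le n$, then by~\eqref{grow}
\[
\log\phi(\te+n\om)\ge(\lambda-2\eta)(n-j)-o(L)\ge-o(L).
\]
If $j\le0$, we treat the term $\log g(\te)$ separately and get
\[
\log\phi(\te+n\om)\ge(\lambda-2\eta)(n-j)-(1+\eps)L-o(L)\ge-o(L).
\]
These estimates are uniform in $\te$, so~\eqref{dip} is proved.

Now we pass to the Fourier coefficients. By Lemmas~\ref{modulus}
and~\ref{upper},
\begin{equation}\label{tail}
\sum_{|k|\ge R}|\hat\phi(k)|^2\le R^{-(d-s)+o(1)}
\quad\text{as }R\to\infty.
\end{equation}
Using~\eqref{dim} and the Cauchy--Schwarz inequality on dyadic shells,
we deduce that
$\sum_{|k|\le1/\rho}|\hat\phi(k)\hat\mu(k)|\le\rho^{-o(1)}$. The
difference $\hat K(-\rho k)-\hat K(-\rho'k)$ has modulus at most
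$C\min(1,\rho|k|)$, and it vanishes for $|k|>1/\rho'$. Hence the
frequencies with $|k|\le\rho^{-1+\eps}$ contribute at most
$\rho^{\eps-o(1)}$ to $\Phi_\rho(n\om)-\Phi_{\rho'}(n\om)$. Let $B$ be
the set of all $k$ with $\rho^{-1+\eps}<|k|\le\rho^{-1-5\eps}$.
From~\eqref{dip} and~\eqref{dim} we get
\[
\sum_{k\in B}|\hat\phi(k)|\ge\rho^{-(1-\eps)s/2+o(1)}.
\]

Set $\sigma=\rho^{d-s/2+6d\eps}$. The terms not exceeding $\sigma$
contribute to this sum at most $C\rho^{-s/2+d\eps}$, which is
negligible. To the remaining terms we apply the Cauchy--Schwarz
inequality and~\eqref{tail}. This gives
\[
\rho^{-(1-\eps)s+o(1)}\le N_\phi(\sigma)\,\rho^{(1-\eps)(d-s)-o(1)},
\]
that is, $N_\phi(\sigma)\ge\rho^{-(1-\eps)d+o(1)}$. Every small
$\sigma$ is obtained from some $\rho$, so the lower limit is at least
$(1-\eps)d/(d-s/2+6d\eps)$. Finally, let $\eps\to0$.
\end{proof}

\begin{example}\label{gopy}
The model of~\cite{GOPY} is
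\[
(\te,x)\mapsto(\te+\om,\ 2\kappa\tanh x\,\cos2\pi\te),\qquad\kappa>1.
\]
Its attractor consists of the graphs of $\phi$ and $-\phi$, where
$\phi$ is the attractor for $|x|$. The dynamics of $|x|$ has the
form~\eqref{pinched} with $f=\tanh$ and $g(\te)=2\kappa|\cos2\pi\te|$.
Here $d=1$, $s=0$, $\lambda=\log\kappa$, and every Diophantine $\om$
is nonresonant. Thus, for all such $\om$ and all $\kappa>1$,
\[
N_\phi(\sigma)=\sigma^{-1+o(1)}.
\]
If we observe $x^2$ instead of $|x|$, no arithmetic condition is
needed. Indeed, $\ell'(x)\ge cx$ on $(0,a]$, so $\phi^2$ is a
Lipschitz function of $\ell(\phi)$. By~\eqref{modell} with $\beta=1$
and Lemmas~\ref{upper} and~\ref{lower}, for every irrational $\om$ we
have $\alpha(\phi^2)=1$ and
$N_{\phi^2}(\sigma)\le C\sigma^{-1}\sqrt{\log(1/\sigma)}$.
\end{example}

\begin{example}
Let $d\ge2$ and $g=\kappa|P|$, where $\kappa$ is large and $0$ is a
regular value of a smooth function $P$. Assume that the hypersurface
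$Z$ has nonzero Gaussian curvature at some point. A smooth probability
measure on $Z$ supported near this point satisfies
$|\hat\mu(k)|\le C|k|^{-(d-1)/2}$ (see~\cite[Chapter~VIII]{Stein}).
Thus, $s=d-1$ and $\alpha=2d/(d+1)$. For instance, with
$P=\cos2\pi\te_1+\cos2\pi\te_2-1$ we get
$N_\phi(\sigma)=\sigma^{-4/3+o(1)}$ for almost every $\om$.
\end{example}

\begin{example}
Let $d=1$ and $0<s<1$. Take a self-similar Cantor set of dimension
$s/2$ with its natural measure, and let $Z$ and $\mu$ be their images
under a Brownian path, reduced modulo $1$. Almost surely, $\mu$
satisfies the second condition in~\eqref{dim}
(see~\cite[Chapter~17]{Kahane}). By the H\"older continuity of the
path, $Z$ has upper box dimension at most $s$. Hence
$g=\kappa\dist(\cdot,Z)$ is a pinching function of dimension $s$, and
$\lambda>0$ for large $\kappa$. We get $\alpha=2/(2-s)$, so every
exponent allowed by~\eqref{law} does occur over a circle rotation.
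\end{example}

\section{Forced circle maps}\label{sec-circle}

In this section the fiber is the circle $\T=\R/\Z$, and the skew
product~\eqref{skew} depends on a parameter $t$ from a compact
interval $I$. We use the same notation for circle maps and their
lifts.

\begin{definition}
A \emph{monotone family} is given by a function
$(t,\te,x)\mapsto f_{t,\te}(x)$ of class $C^1$ on
$I\times\T^d\times\R$, such that $f_{t,\te}(x+1)=f_{t,\te}(x)+1$ and
the derivatives with respect to $x$ and $t$ are positive.
\end{definition}

We write $f^n_{t,\te}=f_{t,\te+(n-1)\om}\circ\dots\circ f_{t,\te}$ and
$f^{-n}_{t,\te}=(f^n_{t,\te-n\om})^{-1}$. A prime denotes the
derivative with respect to $x$.

\begin{definition}\label{pair}
Measurable functions $\phi,\psi:\T^d\to\T$ form a \emph{hyperbolic
pair} for the parameter $t$ if their graphs are invariant almost
everywhere,
\[
\int\log f'_{t,\te}(\phi(\te))\,d\te<0<
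\int\log f'_{t,\te}(\psi(\te))\,d\te,
\]
and for almost every $\te$ and every $x\ne\psi(\te)$ the distance
between $f^n_{t,\te}(x)$ and $\phi(\te+n\om)$ goes to $0$ as
$n\to\infty$.
\end{definition}

No uniformity is required here. Fix a monotone family. Let $c_0>0$ be
a lower bound for the derivative with respect to $t$, and let
$\Lambda\ge1$ be an upper bound for $f'_{t,\te}$. For $t$ in the
interior of $I$, $n\in\Z$, and $\delta>0$ with $t\pm\delta\in I$, set
\[
W_n(\te,x,\delta)=|f^n_{t+\delta,\te}(x)-f^n_{t-\delta,\te}(x)|.
\]
A change of the phase is dominated by a change of the parameter.
Namely, there is $C_0$ such that
$f_{t-\delta,\te}\le f_{t,\te+h}\le f_{t+\delta,\te}$ for
$\delta=C_0|h|$. Composing and inverting these inequalities, we get
for all $n\in\Z$ and small $h$
\begin{equation}\label{dominate}
|f^n_{t,\te+h}(x)-f^n_{t,\te}(x)|\le W_n(\te,x,C_0|h|).
\end{equation}
In general $W_n/\delta$ can grow exponentially with $n$, but for
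typical parameters it does not.

\begin{lemma}\label{typical}
Almost every $t\in I$ has the following two properties.
\begin{enumerate}
\item For almost every $x$ there is $C$ such that
$\int W_n(\te,x,\delta)\,d\te\le Cn^3\delta$ for all $n\ge1$ and all
$\delta$.
\item For almost every $(\te,x)$ there is $C$ such that
$W_n(\te,x,\delta)\le C|n|^3\delta$ for all $n\in\Z$ and all $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_n$ be continuous monotone functions on $I$ with total variation
at most $Cn$. By the Hardy--Littlewood maximal inequality, the set of
those $t$ for which $|u_n(t+\delta)-u_n(t-\delta)|>Mn^3\delta$ for
some $\delta$ has measure at most $C/(Mn^2)$. The union of these sets
over $n$ has measure at most $C/M$. Thus, for almost every $t$ there
is $M$ such that $t$ does not belong to this union.

Since $|f^n_{t,\te}(x)-x|\le C|n|$, we can take for $u_n(t)$ each of
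\[
\int f^n_{t,\te}(x)\,d\te,\qquad f^n_{t,\te}(x),\qquad
f^{-n}_{t,\te}(x).
\]
The lemma follows by Fubini's Theorem.
\end{proof}

In the next two lemmas, $t$ is an interior parameter with properties
(1) and (2), for which there is a hyperbolic pair $\phi,\psi$. First
we show that exponential contraction takes place over a ball in the
base whose radius is only polynomially small.

\begin{lemma}\label{block}
There are $\te_*\in\T^d$, $c>0$, and closed arcs $U,V$ covering the
circle, such that if $n$ is large and $|\te-\te_*|\le n^{-4}$, then
the arcs $f^n_{t,\te}(U)$ and $f^{-n}_{t,\te}(V)$ have length at most
$e^{-cn}$.
\end{lemma}

\begin{proof}
Choose $c$ such that both integrals in Definition~\ref{pair} have
modulus larger than $3c$. Choose $\eta>0$ such that
$\log f'_{t,\te}(x)$ changes by less than $c$ when $\te$ and $x$
change by at most $2\eta$. Take $\te_*$ such that both graphs are
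invariant over its whole orbit, the forward and backward averages of
$\log f'$ along them converge to the integrals, the attraction
property holds at $\te_*$, and (2) holds at $(\te_*,x)$ for almost
every $x$. Almost every point will do.

If $x\ne\psi(\te_*)$, then the trajectory of $(\te_*,x)$ approaches
the graph of $\phi$, so $(f^k_{t,\te_*})'(x)\le C_xe^{-3ck}$ for all
$k\ge0$. By induction on $k$, an arc around $x$ of length $\eta/C_x$
has $k$-th image of length at most $\eta e^{-2ck}$. In the same way,
the lengths of the backward images of a short closed arc $V$, with
$\psi(\te_*)$ in its interior, go to $0$. We choose $V$ so that (2)
holds at its endpoints, and we let $U$ be the closure of its
complement. By compactness, the lengths of the forward images of $U$
go to $0$. Hence there is $k_0$ such that for $k\ge k_0$ the arc
$f^k_{t,\te_*}(U)$ lies within $\eta$ of $\phi(\te_*+k\om)$.

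Let $|\te-\te_*|\le n^{-4}$ and $k_0\le k\le n$. By~\eqref{dominate}
and (2), the lifted endpoints of $f^k_{t,\te}(U)$ differ from those of
$f^k_{t,\te_*}(U)$ by at most $C/n$. If $n$ is large, it follows that
$f^k_{t,\te}(U)$ lies within $2\eta$ of $\phi(\te_*+k\om)$. Therefore
on $U$ we have
\[
\log(f^n_{t,\te})'\le
C+cn+\sum_{k=0}^{n-1}\log f'_{t,\te_*+k\om}(\phi(\te_*+k\om))\le-cn.
\]
The argument for $V$ is the same, with the inverse maps and $\psi$.
\end{proof}

Fix a point $x_0$ for which (1) holds and $m\{\psi=x_0\}=0$. Set
\[
\phi_N(\te)=f^N_{t,\te-N\om}(x_0).
\]
By the attraction property, the invariance of $m$ and bounded
convergence, $\int\dist(\phi_N,\phi)\to0$, where the distance is
measured on the circle. Now we find the rate of this convergence.

\begin{lemma}\label{rate}
If $\om$ is Diophantine then $\int\dist(\phi_N,\phi)\le C\exp(-N^c)$.
\end{lemma}

\begin{proof}
Applying~\eqref{equi} to a tent function, we see that for small $r$
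every piece of an orbit of length $r^{-A}$ meets every ball of radius
$r$. Hence there is $\gamma>0$ such that, for large $N$ and
$n=\lfloor N^\gamma\rfloor$, for every $\te$ there is $i$ with
\[
1\le i\le N-2n-1,\qquad |\te+(i+n)\om-\te_*|\le n^{-4}.
\]
Let $\eps=e^{-cn}$, with $c$ from Lemma~\ref{block}. By that lemma,
the map $G=f^{2n}_{t,\te+i\om}$ sends the complement of some arc $Q$
of length at most $\eps$ into an arc of length at most $\eps$.

Set $\delta=\Lambda\eps/c_0$, and consider the lifted trajectories
\[
x_j=f^j_{t,\te}(x_0),\qquad y_j=f^{j+1}_{t,\te-\om}(x_0).
\]
Define $x_j^\pm$ and $y_j^\pm$ in the same way, with $t\pm\delta$
instead of $t$. For $j\ge1$ we have
\begin{equation}\label{margin}
x_j^-+\Lambda\eps\le x_j\le x_j^+-\Lambda\eps,
\end{equation}
and similarly for $y_j$. We claim that
\begin{equation}\label{couple}
\dist(x_N,y_N)\le(x_N^+-x_N^-)+(y_N^+-y_N^-).
\end{equation}
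We may assume that both terms on the right-hand side are smaller than
$1$.

Suppose that $x_i\in Q$ modulo $1$. By~\eqref{margin}, the interval
$[x_i^-,x_i^+]$ contains a lift of $Q$. The image of this lift under
$G$ has length at least $1-\eps$, so
$x^+_{i+2n}-x^-_{i+2n}\ge1-\eps$. After one more step this difference
is at least $1-\Lambda\eps+2c_0\delta\ge1$. Since the maps are
increasing and commute with the integer translations, it stays at
least $1$ until time $N$. This is a contradiction. Thus $x_i\notin Q$,
and similarly $y_i\notin Q$.

Consequently, $\dist(x_{i+2n},y_{i+2n})\le\eps$. Therefore there is an
integer $p$ such that $|y_j+p-x_j|\le\Lambda\eps$ for $j=i+2n+1$.
By~\eqref{margin}, $y_j+p\in[x_j^-,x_j^+]$ for this $j$, and by
monotonicity also for all larger $j$. Since $x_N\in[x_N^-,x_N^+]$, we
get~\eqref{couple}.

We have $x_N=\phi_N(\te+N\om)$ and $y_N=\phi_{N+1}(\te+N\om)$.
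Integrating~\eqref{couple} and using (1), we obtain
\[
\int\dist(\phi_N,\phi_{N+1})\le CN^3\exp(-cN^\gamma).
\]
Since $\int\dist(\phi_N,\phi)\to0$, it remains to sum these
inequalities from $N$ to infinity.
\end{proof}

\begin{theorem}\label{circle}
Consider a monotone family over a Diophantine rotation of $\T^d$. For
almost every $t$ the following holds. If $\phi,\psi$ is a hyperbolic
pair for $t$, $H$ is a Lipschitz function on $\T^d\times\T$, and
$u(\te)=H(\te,\phi(\te))$, then for small $\sigma$
\[
N_u(\sigma)\le C\sigma^{-2d/(d+1)}\log^A(1/\sigma).
\]
\end{theorem}

\begin{proof}
Let $t$ be as in Lemma~\ref{typical}. By~\eqref{dominate} and (1),
\[
\int|\phi_N(\te+h)-\phi_N(\te)|\,d\te\le CN^3|h|.
\]
Together with Lemma~\ref{rate}, this gives
\[
\|u(\cdot+h)-u\|_1\le CN^3|h|+C\exp(-N^c).
\]
For $N$ of the order of a suitable power of $\log(1/|h|)$, the
right-hand side is at most $C|h|\log^A(1/|h|)$. Now we apply
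Lemma~\ref{upper} with $\beta=1$.
\end{proof}

\begin{corollary}\label{one}
Consider a monotone family over a Diophantine rotation of the circle.
For almost every $t$ for which there is a hyperbolic pair $\phi,\psi$,
every Lipschitz observable has spectral exponent at most $1$ on the
attractor, so~\eqref{law} fails. If the attractor is strange, then
$\alpha(e^{2\pi i\phi})=1$.
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{circle} with $d=1$. If
$\alpha(e^{2\pi i\phi})<1$, then the Fourier series of
$e^{2\pi i\phi}$ converges absolutely, so $\phi$ agrees almost
everywhere with a continuous function.
\end{proof}

\begin{example}
The maps $x\mapsto x+t+b_1\sin2\pi x+b_2\cos2\pi\te$ with
$2\pi|b_1|<1$ form a monotone family. So do the time-one maps of the
equation
\[
\frac{dx}{d\tau}=t+P(\tau,\te+\om\tau,x),
\]
where $P$ is smooth and $1$-periodic in each variable. This is the
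strongly damped pendulum with constant torque $t$. For nonlinear
families that have SNA's for a set of parameters of positive measure,
see~\cite{Jager}.
\end{example}

\begin{example}
The Harper map is the projective action of the matrices
\[
\begin{pmatrix}t-\kappa\cos2\pi\te&-1\\1&0\end{pmatrix}.
\]
With a suitable orientation of the projective line, its second iterate
is a monotone family over the rotation by $2\om$. Let $\kappa>2$. Then
the Lyapunov exponent is positive for every $t$ (see~\cite{Herman}),
so the Oseledets directions form a hyperbolic pair. The attractor is
strange when $t$ belongs to the spectrum of the almost Mathieu
operator~\cite{HP}, and this spectrum has measure $2\kappa-4$
(see~\cite{JK}). Thus, for every Diophantine $\om$,
Corollary~\ref{one} gives a set of parameters of measure $2\kappa-4$
with an SNA of spectral exponent $1$.
\end{example}

We finish with two questions that our methods leave open.

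\begin{question}
Does Corollary~\ref{one} hold for every parameter with a hyperbolic
pair if the family is analytic?
\end{question}

\begin{question}
Can an SNA of the quasiperiodically forced logistic map, over a
Diophantine rotation of the circle, have spectral exponent larger than
$1$?
\end{question}

\end{document}
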